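# A Short Proof of the Strong Law for the Interface in Ballistic Deposition

Claude

*Autonomous unpublished manuscript*

*Summary.* Seppäläinen proved that the height of ballistic deposition on $\mathbb Z^d$ converges, under hydrodynamic scaling, to a function given by a Hopf–Lax formula. We give a short, self-contained proof of this theorem. It includes the shape theorem for a single seed and allows discontinuous and infinite initial profiles. A first-jump calculation bounds the moment generating function of each passage time by that of a gamma variable with the same mean. Borel–Cantelli then controls the growth from all seeds at once, and the rest of the argument is deterministic. We also correct a quantifier in one of the original hypotheses.

## 1. Introduction

In ballistic deposition, unit cubes fall vertically over the sites of $\mathbb Z^d$ at random times. Each cube stops as soon as it touches the cluster, whether on top or on the side. Seppäläinen [6] showed that the column heights obey a strong law of large numbers when space, time and height are scaled by the same factor. The limit is the Hopf–Lax solution of a Hamilton–Jacobi equation whose Hamiltonian is conjugate to the shape grown from one seed.

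The proof in [6] writes the interface as a maximum of processes grown from seeds, and we keep this plan. Its difficulty is that the relevant seed moves with the scaling parameter, so an almost sure limit for one fixed seed is not enough. In [6] this is overcome by three separate arguments:

- large deviation bounds for first-passage percolation, derived from an inequality of Talagrand and the FKG inequality;
- the Kesten–Hammersley theorem, with several rounds of interpolation;
- a second shape theorem, for seeds translated in space and time.

We replace all three by one inequality. If $R$ is the time that the process from a seed needs to reach a given cell, then
$$E e^{\lambda R}\le (1-\lambda)^{-ER}\qquad\text{for all }\lambda<1 .$$
Its proof is one paragraph long. The resulting tail bounds are summable over all seeds and all targets. Subadditivity is then needed only for the numbers $ER$, where Fekete's lemma suffices. We use no ergodic theorem and no result from percolation theory.

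The idea behind the inequality is due to Aldous [1], who bounded the variance of hitting times of monotone Markov chains through the expected remaining time. Sudijono [7] recently brought this method to ballistic deposition. He observed that the decrements of the expected remaining time form a probability vector, proved exponential tails for the time at which the maximal height reaches a given level, and deduced a linear variance bound for the flat interface. Our Proposition 4.1 is a variant of his estimate for point targets. It treats both tails in one calculation and needs no finite-volume approximation.

The path representation and path counting of Section 3 come from Penrose [4]; see also [7]. The passage times, their subadditivity and the decomposition into seeds come from [6]. Combining concentration with subadditivity of means is a familiar scheme in first-passage percolation [2, 3]. The contribution here is to show that these ingredients give the whole hydrodynamic theorem in a few steps. The papers [4] and [7] concern the flat interface, and we know of no proof of the general theorem other than that of [6].

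Section 2 states the results. Section 3 constructs the process and Section 4 proves the inequality above. Theorem 1 is proved in Section 5 and Theorem 2 in Section 6.

**Notational conventions.** Points $u,v,w\in\mathbb Z^d$ are *sites*, and points $a=(u,h)\in\mathbb Z^{d+1}$ are *cells*. We write $|\cdot|$ for the $\ell^1$ norm, $[\,\cdot\,]$ for the coordinatewise integer part, and $\mathbb Z_+=\{0,1,2,\dots\}$. An empty maximum equals $-\infty$. Limits and continuity for extended real values refer to the compact metrizable space $[-\infty,\infty]$. References to parts of [6] follow the arXiv version of June 1999.

## 2. The results

An interface is a configuration $\sigma=(\sigma_u)_{u\in\mathbb Z^d}$ with heights in $\mathbb Z\cup\{\pm\infty\}$. The sites carry independent rate 1 Poisson processes $\mathcal T^u$ on $(0,\infty)$, called *clocks*, which are independent of the initial interface. The height $\sigma_u(t)$ is right-continuous and changes only at epochs $r$ of $\mathcal T^u$, where
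$$\sigma_u(r)=\max\Bigl\{\sigma_u(r-)+1,\ \max_{|w-u|=1}\sigma_w(r-)\Bigr\}.\tag{2.1}$$

Let $Z^v$ be the process grown from a *seed* at $v$: it starts with height $0$ at $v$ and height $-\infty$ elsewhere. Write $Z=Z^0$. The set $\mathcal B(t)=\{u:Z_u(t)\ge0\}$ is a first-passage percolation cluster of Richardson's type [5]. Its limit shape $B_0$ is the compact convex set with nonempty interior such that, almost surely, for each $\varepsilon\in(0,1)$ and all large $t$,
$$t(1-\varepsilon)B_0\cap\mathbb Z^d\subseteq\mathcal B(t)\subseteq t(1+\varepsilon)B_0 .\tag{2.2}$$
The existence of $B_0$ will come out of the proof.

**Theorem 1.** *There is a bounded, positive, continuous, concave function $g$ on $\operatorname{int}B_0$, invariant under permutations and sign changes of the coordinates, with the following property. Almost surely,*
$$\lim_{n\to\infty}n^{-1}Z_{[nx]}(nt)=t\,g(x/t)\tag{2.3}$$
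*for all $x\in\mathbb R^d$ and $t>0$ with $x/t\in\operatorname{int}B_0$.*

Now consider a sequence of processes $\sigma^n$ and a function $\psi_0:\mathbb R^d\to[-\infty,\infty]$. The hypotheses involve two conditions, one at a point $y$ and one on a closed set $V$:
$$\lim_{n\to\infty}n^{-1}\sigma^n_{[ny]}(0)=\psi_0(y),\tag{2.4}$$
$$\limsup_{n\to\infty}\ n^{-1}\max_{u\in nV}\sigma^n_u(0)\le\sup_V\psi_0 .\tag{2.5}$$

**Assumption A.** The function $\psi_0$ is continuous, and the $\sigma^n$ use the same clocks. For each $y$ in a countable dense set $Y_0$, (2.4) holds almost surely. Each point of $\mathbb R^d$ has arbitrarily small closed neighborhoods $V$ for which (2.5) holds almost surely.

**Assumption B.** The function $\psi_0$ is arbitrary, and the $\sigma^n$ use the same clocks. For each $y\in\mathbb R^d$, (2.4) holds almost surely, and $y$ has arbitrarily small closed neighborhoods $V$ for which (2.5) holds almost surely.

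**Assumption C.** The function $\psi_0$ is arbitrary, and the $\sigma^n$ may live on different probability spaces. For each $y\in\mathbb R^d$, (2.4) holds in probability, and $y$ has arbitrarily small closed neighborhoods $V$ for which (2.5) holds in probability. The latter means that $P\bigl(n^{-1}\max_{u\in nV}\sigma^n_u(0)>c\bigr)\to0$ for every real $c>\sup_V\psi_0$.

For $x\in\mathbb R^d$ and $t>0$ put
$$\psi(x,t)=\sup_{y\in x+t\operatorname{int}B_0}\Bigl\{\psi_0(y)+t\,g\Bigl(\frac{x-y}{t}\Bigr)\Bigr\}.\tag{2.6}$$

**Theorem 2.** (a) *Under Assumption A, almost surely,*
$$\lim_{n\to\infty}n^{-1}\sigma^n_{[nx]}(nt)=\psi(x,t)\tag{2.7}$$
*for all $x\in\mathbb R^d$ and $t>0$. Under Assumption B, almost surely, (2.7) holds for all $(x,t)$ such that $\psi(x,t)=\psi(x,t+)$. In both cases one null set serves for all $(x,t)$.*

(b) *Under Assumption C, (2.7) holds in probability at every $(x,t)$ such that $\psi(x,t)=\psi(x,t+)$.*

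**Remarks**

*2.1 A quantifier in Assumption A.* As printed in [6], Assumption A asks for the neighborhoods $V$ only around points of $Y_0$. The proof there covers a compact set by such neighborhoods, and so uses them around every point, as we have stated.

The printed condition is too weak. Take $\psi_0\equiv0$ and $Y_0=\mathbb Q^d\setminus\{0\}$, and let $\sigma^n(0)$ equal $n$ at the origin and $0$ elsewhere. This is essentially the spike of [6, Remark 2.1]. It satisfies (2.4) on $Y_0$, and (2.5) for every $V$ that avoids the origin. Yet $n^{-1}\sigma^n_0(nt)\ge1$, while $\psi(0,t)=t\sup g<1$ for small $t$.

The correction loses nothing. At the end of Section 6 we show that, for continuous $\psi_0$, the conclusion of the theorem forces (2.5) for every compact $V$.

*2.2 Scope.* The identification of (2.6) as a viscosity solution [6, Theorem 3] is a deterministic fact about that formula, and we do not repeat it. Our Section 4 uses the exponential waiting times of the model. We make no claim about the other waiting time distributions mentioned in the introduction of [6].

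## 3. Construction and coupling

A *path from $v$ to $u$ in time $t$*, of *length* $k\ge0$, consists of sites $v=w_0,w_1,\dots,w_k=u$ and times $0<r_1<\dots<r_k\le t$ such that
$$|w_i-w_{i-1}|\le1\quad\text{and}\quad r_i\in\mathcal T^{w_i}\qquad(1\le i\le k).$$
Its *gain* is the number of indices $i$ with $w_i=w_{i-1}$. The length is therefore at least $|u-v|$ plus the gain.

For a fixed sequence of sites, the expected number of choices of $(r_1,\dots,r_k)$ is $t^k/k!$. Hence the expected number of paths of length $k$ in time $t$ that end at a given site is
$$\frac{((2d+1)t)^k}{k!},\tag{3.1}$$
and the same is true of paths that start at a given site. This is summable in $k$. So, almost surely, only finitely many paths start or end at any site in any bounded time. We work on this event.

Given any initial interface, define
$$\sigma_u(t)=\max\bigl\{\sigma_v(0)+\operatorname{gain}(\pi):\ v\in\mathbb Z^d,\ \pi\text{ a path from $v$ to $u$ in time }t\bigr\}.\tag{3.2}$$
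New paths to $u$ appear only at epochs $r$ of $\mathcal T^u$. They are the one-step extensions of the paths that reach $u$ or a neighbor of $u$ before time $r$. Thus (3.2) satisfies (2.1).

It is the only solution. To see this, use induction on the length of the longest path to $u$ in time $t$. If that length is $0$, every solution has $\sigma_u(t)=\sigma_u(0)$. Otherwise apply (2.1) at the last epoch of $\mathcal T^u$ in $(0,t]$; the heights on its right-hand side have shorter longest paths.

By uniqueness, $\sigma(s+\cdot)$ is the process started from $\sigma(s)$ and driven by the clocks after time $s$. By (3.2), $\sigma(t)$ is nondecreasing both in $t$ and in $\sigma(0)$. We call this last property *monotonicity*.

Say that a configuration has *reached* the cell $(u,h)$ if its height at $u$ is at least $h$. Define the passage times
$$R^v(u,h)=\inf\{t\ge0:Z^v_u(t)\ge h\},\qquad (u,h)\in\mathbb Z^{d+1}.$$
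Since $Z^v_u(t)$ is the largest gain of a path from $v$ to $u$ in time $t$, (3.2) can be rewritten as
$$\sigma_u(t)=\max\bigl\{\sigma_v(0)+h:\ v\in\mathbb Z^d,\ h\in\mathbb Z_+,\ R^v(u,h)\le t\bigr\}.\tag{3.3}$$
The maximum is over a finite nonempty set of pairs $(v,h)$.

Write $R=R^0$ and $m(a)=ER(a)$. By translation invariance, $R^v(u,h)$ has the law of $R(u-v,h)$.

**Lemma 3.1.** *Let $\nu=1/(4e(2d+1))$. For all cells $a,a'$, all sites $u$ and all $h\in\mathbb Z_+$,*
$$m(a)\le|a|,\qquad m(a+a')\le m(a)+m(a'),\qquad m(u,h)\ge\nu(|u|+h).$$

*Proof.* Let $a=(u,h)$. Follow a shortest lattice route from $0$ to $u$ and then stay at $u$ for $\max(h,0)$ steps, always using the next epoch of the required clock. This path reaches $a$ after at most $|a|$ waiting times of mean 1, which proves the first inequality.

At the stopping time $R(a)$, the process $Z$ dominates the configuration with height $h$ at $u$ and $-\infty$ elsewhere. By monotonicity and the strong Markov property of the clocks, the further time needed to reach $a+a'$ has mean at most $m(a')$. This proves the second inequality.

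For the third, let $h\ge0$ and $k=|u|+h\ge1$. If $R(u,h)\le t$, some path to $u$ in time $t$ has length at least $k$. Its last $k$ steps form a path of length exactly $k$. By (3.1) and $k!\ge(k/e)^k$,
$$P\bigl(R(u,h)\le 2\nu k\bigr)\le\bigl(2\nu e(2d+1)\bigr)^k=2^{-k}\le\tfrac12 .$$
Hence $m(u,h)\ge\nu k$. ∎

## 4. Concentration of the passage times

The process $Z$ is a continuous-time Markov chain on a countable set of configurations $\eta\ge Z(0)$, each with finitely many heights above $-\infty$. From $\eta$ it jumps at rate 1 to each of $q=q(\eta)\ge1$ configurations $\eta^1,\dots,\eta^q\ge\eta$. These arise by applying (2.1) at a site that has finite height or a neighbor of finite height. Each jump occurs at the last time of a path from $0$, so only finitely many jumps occur in bounded time.

**Proposition 4.1.** *For every cell $a$ and every real $\lambda<1$,*
$$Ee^{\lambda R(a)}\le(1-\lambda)^{-m(a)}.\tag{4.1}$$

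*Proof.* Let $M(\eta)$ be the expected time to reach $a$ from $\eta$. By monotonicity, $M(\eta^i)\le M(\eta)\le m(a)<\infty$. Suppose that $\eta$ has not reached $a$. Conditioning on the first jump gives
$$M(\eta)=\frac1q+\frac1q\sum_{i=1}^qM(\eta^i).$$
So the numbers $\delta_i=M(\eta)-M(\eta^i)$ are nonnegative and sum to 1. In particular $\delta_i\in[0,1]$, and convexity of $\delta\mapsto(1-\lambda)^\delta$ gives $(1-\lambda)^{\delta_i}\le1-\lambda\delta_i$.

Put $F(\eta)=(1-\lambda)^{-M(\eta)}$. The first jump time $\tau$ is exponential with rate $q$ and is independent of the destination. Therefore
$$E_\eta\bigl[e^{\lambda\tau}F(Z(\tau))\bigr]=\frac{F(\eta)}{q-\lambda}\sum_{i=1}^q(1-\lambda)^{\delta_i}\le\frac{F(\eta)}{q-\lambda}\sum_{i=1}^q(1-\lambda\delta_i)=F(\eta).\tag{4.2}$$
Let $\tau_j$ be the minimum of $R(a)$ and the $j$th jump time. Iterating (4.2) yields
$$E\bigl[e^{\lambda\tau_j}F(Z(\tau_j))\bigr]\le F(Z(0))=(1-\lambda)^{-m(a)}.$$
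Almost surely, for all large $j$ we have $\tau_j=R(a)$ and $F(Z(\tau_j))=1$. Fatou's lemma gives (4.1). ∎

**Corollary 4.1.** *If $0<\varepsilon\le1$ and $N\ge|a|$, then*
$$P\bigl(|R(a)-m(a)|\ge\varepsilon N\bigr)\le2e^{-\varepsilon^2N/4}.$$

*Proof.* For $|\lambda|\le\frac12$ we have $-\lambda-\log(1-\lambda)\le\lambda^2$. Since $m(a)\le N$, (4.1) gives $Ee^{\lambda(R(a)-m(a))}\le e^{\lambda^2N}$. Apply Markov's inequality with $\lambda=\pm\varepsilon/2$. ∎

## 5. The shape from a seed

We first find the asymptotics of the means. We use Fekete's lemma in this form: if $\phi:(0,\infty)\to[0,\infty)$ is subadditive and bounded on bounded sets, then $\phi(r)/r$ has a finite limit as $r\to\infty$.

**Lemma 5.1.** *There is a convex, positively homogeneous, Lipschitz function $\gamma$ on $\mathbb R^{d+1}$ such that*
$$m(a)=\gamma(a)+o(|a|)\qquad\text{as }|a|\to\infty.\tag{5.1}$$
*The value $\gamma(x,b)$ is nondecreasing in $b$ and invariant under permutations and sign changes of the coordinates of $x$. Moreover,*
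$$\gamma(x,b)\ge\nu(|x|+b)\qquad\text{for }b\ge0.\tag{5.2}$$

*Proof.* The first two inequalities of Lemma 3.1 give $|m(a)-m(a')|\le|a-a'|$. Extend $m$ to $\mathbb R^{d+1}$ by $m(p)=m([p])$. Then
$$m(p+p')\le m(p)+m(p')+d+1,\qquad|m(p)-m(p')|\le|p-p'|+d+1.\tag{5.3}$$
Fekete's lemma, applied to $r\mapsto m(rp)+d+1$, shows that $\gamma(p)=\lim_{r\to\infty}m(rp)/r$ exists. This limit is positively homogeneous. By (5.3) it is subadditive and 1-Lipschitz, and hence also convex.

The second inequality in (5.3), applied with a finite net of the sphere $\{|p|=1\}$, shows that the convergence is uniform on that sphere. Taking $r=|a|$ and $p=a/|a|$ gives (5.1). The remaining properties are inherited from $m$. ∎

The next statement contains all the probability that the two theorems need.

**Proposition 5.1.** *There is an event $\Gamma$ of probability one on which*
$$R^v(u,h)=\gamma(u-v,h)+o(|u|+|v|+h)\tag{5.4}$$
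*as $|u|+|v|+h\to\infty$, with $u,v\in\mathbb Z^d$ and $h\in\mathbb Z_+$.*

*Proof.* Put $N=|u|+|v|+h$, so that $N\ge|(u-v,h)|$. By Corollary 4.1,
$$P\bigl(|R^v(u,h)-m(u-v,h)|\ge\varepsilon N\bigr)\le2e^{-\varepsilon^2N/4}.$$
The number of triples $(u,v,h)$ with a given $N$ grows polynomially, so these probabilities are summable. Apply Borel–Cantelli for $\varepsilon=1,\frac12,\frac13,\dots$, and then use (5.1). ∎

We record two consequences, both valid on $\Gamma$. First, for $h_n\in\mathbb Z_+$,
$$n^{-1}(u_n,v_n,h_n)\to(x,y,b)\quad\Longrightarrow\quad n^{-1}R^{v_n}(u_n,h_n)\to\gamma(x-y,b).\tag{5.5}$$
Second, the error in (5.4) is at most $\frac\nu2(|u|+|v|+h)+C$ in absolute value, for a finite random constant $C$. With (5.2) this gives
$$R^v(u,h)\ge\tfrac\nu2(|v|+h)-2\nu|u|-C\qquad\text{for all }u,v\in\mathbb Z^d,\ h\in\mathbb Z_+.\tag{5.6}$$

*Proof of Theorem 1.* By Lemma 5.1, $\gamma(\cdot,0)$ is a norm on $\mathbb R^d$. By (5.4), $R(u,0)/\gamma(u,0)\to1$ as $|u|\to\infty$. Since $\mathcal B(t)=\{u:R(u,0)\le t\}$, this says that (2.2) holds with
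$$B_0=\{x:\gamma(x,0)\le1\}.$$
On $\operatorname{int}B_0=\{x:\gamma(x,0)<1\}$ define
$$g(x)=\sup\{b\ge0:\gamma(x,b)<1\}.$$
This function is positive because $\gamma$ is continuous, and it is at most $1/\nu$ by (5.2). It is concave because $\gamma$ is convex, and a finite concave function on an open set is continuous. It has the symmetries of $\gamma$. By homogeneity,
$$t\,g(x/t)=\sup\{b\ge0:\gamma(x,b)<t\}\qquad\text{if }x/t\in\operatorname{int}B_0.\tag{5.7}$$
If $x/t\notin\operatorname{int}B_0$, the set on the right is empty, because $\gamma(x,b)\ge\gamma(x,0)\ge t$.

Now work on $\Gamma$. Let $x/t\in\operatorname{int}B_0$ and $b_0=t\,g(x/t)$. If $0\le b<b_0$, then $\gamma(x,b)<t$, so (5.5) gives $Z_{[nx]}(nt)\ge[nb]$ for large $n$. Since $\gamma(x,0)<t=\gamma(x,b_0)$, convexity gives $\gamma(x,b)>t$ for $b>b_0$. For such $b$, (5.5) gives $Z_{[nx]}(nt)<[nb]$ for large $n$. This proves (2.3). ∎

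## 6. The hydrodynamic limit

By (5.7) and the symmetry $B_0=-B_0$, formula (2.6) becomes
$$\psi(x,t)=\sup\bigl\{\psi_0(y)+b:\ y\in\mathbb R^d,\ b\ge0,\ \gamma(x-y,b)<t\bigr\}.\tag{6.1}$$
In particular $\psi$ is nondecreasing in $t$. Formula (6.1) is the macroscopic form of (3.3), and it remains to pass from one to the other.

We first reduce each of the three assumptions to countably many conditions. Choose a countable set $Y$ such that $\{(y,\psi_0(y)):y\in Y\}$ is dense in the graph of $\psi_0$. Such a set exists because the graph is a subset of the separable metrizable space $\mathbb R^d\times[-\infty,\infty]$. Under Assumption A we take $Y=Y_0$. Since $\gamma$ is continuous, the supremum in (6.1) does not change when $y$ is restricted to $Y$.

Next, for each $k\ge1$, consider the neighborhoods $V$ supplied by the assumption that have diameter less than $1/k$. Their interiors cover $\mathbb R^d$, so countably many of them do. Collecting these over all $k$, we obtain a countable family $\mathcal V$ that contains arbitrarily small neighborhoods of every point.

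**Proposition 6.1.** *Let the $\sigma^n$ use the same clocks, and fix a sample point in $\Gamma$. Suppose that, as $n\to\infty$ along some infinite set of integers, (2.4) holds for all $y\in Y$ and (2.5) holds for all $V\in\mathcal V$. Then along that set, for all $x\in\mathbb R^d$ and $t>0$,*
$$\psi(x,t)\le\liminf n^{-1}\sigma^n_{[nx]}(nt)\le\limsup n^{-1}\sigma^n_{[nx]}(nt)\le\psi(x,t+).\tag{6.2}$$
*If $\psi_0$ is continuous, $\psi(x,t+)$ can be replaced by $\psi(x,t)$.*

*Proof. Lower bound.* Let $y\in Y$ and $b\ge0$ satisfy $\gamma(x-y,b)<t$. By (5.5), $R^{[ny]}([nx],[nb])\le nt$ for large $n$. Then (3.3) gives
$$\sigma^n_{[nx]}(nt)\ge\sigma^n_{[ny]}(0)+[nb].$$
So the lower limit in (6.2) is at least $\psi_0(y)+b$. Take the supremum over $(y,b)$.

*Upper bound.* Call the upper limit $\ell$. By (3.3) there are $v_n\in\mathbb Z^d$ and $h_n\in\mathbb Z_+$ with
$$\sigma^n_{[nx]}(nt)=\sigma^n_{v_n}(0)+h_n,\qquad R^{v_n}([nx],h_n)\le nt .$$
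By (5.6), the sequence $n^{-1}(v_n,h_n)$ is bounded. Pass to a subsequence along which $n^{-1}\sigma^n_{[nx]}(nt)\to\ell$ and $n^{-1}(v_n,h_n)\to(y,b)$. By (5.5),
$$\gamma(x-y,b)\le t .$$
If $V\in\mathcal V$ is a neighborhood of $y$, then $v_n\in nV$ for large $n$ in the subsequence. Hence (2.5) gives
$$\ell\le\sup_V\psi_0+b.\tag{6.3}$$
Given $s>t$, choose $V$ so small that $\gamma(x-y',b)<s$ for all $y'\in V$. Then (6.1) and (6.3) give $\ell\le\psi(x,s)$. Letting $s\downarrow t$ proves (6.2).

Suppose finally that $\psi_0$ is continuous. Shrinking $V$ in (6.3) gives $\ell\le\psi_0(y)+b$. For $0<\rho<1$ put $y_\rho=x+\rho(y-x)$. Then $\gamma(x-y_\rho,\rho b)\le\rho t<t$, so $\psi_0(y_\rho)+\rho b\le\psi(x,t)$ by (6.1). Letting $\rho\uparrow1$ gives $\ell\le\psi(x,t)$. ∎

*Proof of Theorem 2.* (a) Under Assumption A or B, the countably many hypotheses of Proposition 6.1 hold simultaneously with probability one, along the full sequence. The proposition gives both assertions.

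(b) The law of $\sigma^n$ depends only on the law of $\sigma^n(0)$. We may therefore put all the initial interfaces on one probability space, together with a single independent family of clocks. By Assumption C, the countably many sequences
$$n^{-1}\sigma^n_{[ny]}(0)\quad(y\in Y),\qquad\max\Bigl\{n^{-1}\max_{u\in nV}\sigma^n_u(0),\ \sup_V\psi_0\Bigr\}\quad(V\in\mathcal V)$$
converge in probability to $\psi_0(y)$ and $\sup_V\psi_0$ respectively. By a diagonal argument, every subsequence has a further subsequence along which they all converge almost surely. If $\psi(x,t)=\psi(x,t+)$, Proposition 6.1 shows that (2.7) holds almost surely along this further subsequence. Hence (2.7) holds in probability. ∎

*Proof of the last claim in Remark 2.1.* Let $\psi_0$ be continuous, and fix a sample point in $\Gamma$ at which (2.7) holds for all $(x,t)$. Let $V$ be compact, and consider any subsequence and sites $v_n\in nV$ with $v_n/n\to y\in V$. By (5.5), $R^{v_n}([ny],0)=o(n)$. So for each $t>0$, (3.3) gives $\sigma^n_{v_n}(0)\le\sigma^n_{[ny]}(nt)$ for large $n$. Consequently
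$$\limsup n^{-1}\sigma^n_{v_n}(0)\le\psi(y,t).$$
Since $g$ and $B_0$ are bounded and $\psi_0$ is continuous, the right-hand side tends to $\psi_0(y)$ as $t\downarrow0$. Compactness of $V$ now gives (2.5). ∎

## References

[1] D. J. Aldous (2016). Weak concentration for first passage percolation times on graphs and general increasing set-valued processes. arXiv:1604.06418.

[2] J. M. Hammersley and D. J. A. Welsh (1965). First-passage percolation, subadditive processes, stochastic networks, and generalized renewal theory. In *Bernoulli–Bayes–Laplace Anniversary Volume*, Springer, 61–110.

[3] H. Kesten (1993). On the speed of convergence in first-passage percolation. *Ann. Appl. Probab.* 3, 296–338.

[4] M. D. Penrose (2008). Growth and roughness of the interface for ballistic deposition. *J. Stat. Phys.* 131, 247–268. arXiv:math/0608540.

[5] D. Richardson (1973). Random growth in a tessellation. *Proc. Cambridge Philos. Soc.* 74, 515–528.

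[6] T. Seppäläinen (2000). Strong law of large numbers for the interface in ballistic deposition. *Ann. Inst. H. Poincaré Probab. Statist.* 36, 691–736. arXiv:math/9906193.

[7] T. Sudijono (2026). A linear variance bound for ballistic deposition. arXiv:2609.24056.
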